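\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Symm}{{\mathfrak{S}}}
\newcommand{\Hess}{{\mathcal{H}ess}}
\newcommand{\Rep}{{\mathcal{R}ep}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\fm}{{\mathfrak{m}}}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\SK}{SK}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\inv}{inv}
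\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\parts}{parts}

\begin{document}

\title[A direct proof of the Harada--Precup formula]{A direct proof of the Harada--Precup formula for the cohomology of abelian Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Harada and Precup found an inductive formula for Tymoczko's dot action on the cohomology of an abelian regular semisimple Hessenberg variety. Their proof, and the later ones known to us, rest on the work of Brosnan and Chow or on another proof of the Shareshian--Wachs conjecture. We give a proof of about two pages which uses only the presentation of equivariant cohomology that defines the dot action, together with the Betti numbers of the variety. The argument follows ideas of Guay-Paquet and Hwang, and consists of one filtration and two short computations with the sign representation. With no extra work it gives the known extension of the formula to all Hessenberg functions.
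\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A regular semisimple Hessenberg variety $\Hess(\mathsf{S},h)$ in type A is a smooth subvariety of the variety of full flags in $\C^n$, determined by a diagonal matrix $\mathsf{S}$ with distinct eigenvalues and a Hessenberg function $h$. De Mari, Procesi and Shayman computed its Betti numbers \cite{DPS}, and Tymoczko equipped its cohomology with a representation of the symmetric group $\Symm_n$, called the dot action \cite{Tym08}. Since the tabloid representations $M^\lambda$ form a $\Z$-basis of the representation ring $\Rep(\Symm_n)$, there are unique integers $c_{\lambda,i}$ with
\begin{equation}\label{eq:decomp}
H^{2i}(\Hess(\mathsf{S},h))=\sum_{\lambda\vdash n}c_{\lambda,i}M^\lambda .
\end{equation}

These integers are of interest in combinatorics. Shareshian and Wachs conjectured that they are the coefficients of a chromatic quasisymmetric function in the elementary basis \cite{SW}, and this was proved by Brosnan and Chow \cite{BC} and by Guay-Paquet \cite{GP}. The inequality $c_{\lambda,i}\geq 0$ is therefore a graded form of the Stanley--Stembridge conjecture \cite{SS,Stanley}. Hikita has proved the ungraded conjecture \cite{Hikita}, and a proof of the graded one is announced in \cite{OpenAI}. Well before these developments, Harada and Precup settled the graded conjecture for \textbf{abelian} Hessenberg functions by means of the following formula, which is the main theorem of \cite{HP} and the subject of this note. The notation is explained in Sections~\ref{sec:background} and~\ref{sec:sinks}.

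\begin{theorem}[Harada--Precup]\label{theorem:main}
Suppose that $n\geq 3$ and that the Hessenberg function $h:[n]\to[n]$ is abelian. Then for every $i\geq 0$,
\begin{equation}\label{eq:main}
H^{2i}(\Hess(\mathsf{S},h))=c_{(n),i}M^{(n)}+\sum_{T\in\SK_2(\Gamma_h)}\ \sum_{\substack{\mu\vdash(n-2)\\ \mu=(\mu_1,\mu_2)}}c^T_{\mu,i-\deg(T)}M^{(\mu_1+1,\mu_2+1)}
\end{equation}
in $\Rep(\Symm_n)$. Here $\mu_2=0$ is allowed, and the $c^T_{\mu,j}$ are the coefficients~\eqref{eq:decomp} of the Hessenberg function $h_T$ on $[n-2]$ obtained by deleting the sink set $T$.
\end{theorem}

Several proofs are known. The original one combines the results of Brosnan and Chow, which use the local invariant cycle theorem, with Gasharov's Schur expansion \cite{Gasharov}, the sink theorem of \cite{Stanley,SW}, and a long analysis of Precup's formula for the Betti numbers of regular Hessenberg varieties \cite{Precup}. Harada and Precup later extended the formula to arbitrary $h$, for the partitions with the largest possible number of parts, again by way of regular Hessenberg varieties \cite[Theorem 6.1]{HP2}. They also mention there proofs using the coproduct on symmetric functions, communicated to them by Lee. Hwang proved the extended formula with noncommutative symmetric functions \cite[Theorem 4.37]{Hwang1}, and then showed that it results from applying the skewing operator $e_k^\perp$ to the chromatic quasisymmetric function \cite{Hwang2}. His arguments are the simplest that we know in the literature. They concern colorings, however, and to obtain Theorem~\ref{theorem:main} from them one must add a proof of the Shareshian--Wachs conjecture. This may be \cite{BC}, or \cite{GP}, or one of the proofs \cite{PS,KL,HMS} which establish the modular law in cohomology and then apply the uniqueness theorem of Abreu and Nigro \cite{AN}.

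Our proof assumes none of these results, and it uses neither symmetric functions nor regular Hessenberg varieties other than the semisimple ones. Its only geometric input is Fact~\ref{fact:GKM}, which consists of the Betti numbers and the presentation by which the dot action is defined. We compute in two ways the subspace of cohomology on which the subgroup $\Symm_k\subseteq\Symm_n$ acts by the sign character. In $M^\lambda$, passing to this subspace removes the first column of $\lambda$ if $\lambda$ has $k$ parts, and gives zero if it has fewer (Lemma~\ref{lemma:tabloid}). On the other hand, the cohomology splits into pieces indexed by the $k$-element sets $T$ of vertices of the graph $\Gamma_h$ (Proposition~\ref{prop:restriction}), and a piece contributes only if $T$ contains no edge (Proposition~\ref{prop:sign}). When $h$ is abelian, the comparison for $k\geq 3$ rules out partitions with three or more parts, and the comparison for $k=2$ is~\eqref{eq:main}.

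The ideas behind these steps have clear sources. Taking the sign subspace is the representation-theoretic form of $e_k^\perp$, so Lemma~\ref{lemma:tabloid} and the final comparison correspond to Hwang's argument in \cite{Hwang2}. The statements of the two propositions, and the plan of decomposing equivariant cohomology along the cosets of a Young subgroup, come from Guay-Paquet's proof \cite{GP}, which is built on flow-up bases and a Hopf algebra of Dyck paths. For restriction formulas in other Lie types see \cite{LPS,typeC}; the second of these also reduces exact sequences of free modules modulo the equivariant parameters, as we do. What we contribute is the direct route to Theorem~\ref{theorem:main} and short proofs of the two propositions. For the first we divide by a fixed polynomial and count dimensions, so that no flow-up classes have to be constructed. The second comes down to the single identity~\eqref{eq:sign identity}.

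The note is organized as follows. Section~\ref{sec:background} recalls the dot action, and Section~\ref{sec:sinks} translates the terms of Theorem~\ref{theorem:main} into the language of independent sets. In Section~\ref{sec:formula} we state the formula for general $h$ and derive it from the lemma and the two propositions. Section~\ref{sec:proofs} proves the propositions. Its last subsection, which is not needed for Theorem~\ref{theorem:main}, recovers the graded Stanley--Stembridge conjecture in the abelian case from the same input.

\section{Setup and background}\label{sec:background}

We write $[n]=\{1,\ldots,n\}$, and $s_{ab}\in\Symm_n$ is the transposition of $a$ and $b$. Cohomology, representations and tensor products are over $\C$. The number of nonzero parts of a partition $\lambda$ is $\parts(\lambda)$. A \textbf{tabloid} of shape $\lambda\vdash n$ is an arrangement of $[n]$ into rows of sizes $\lambda_1,\lambda_2,\ldots$, the order within each row being ignored, and $M^\lambda$ is the permutation representation on these tabloids. The $M^\lambda$ form a $\Z$-basis of $\Rep(\Symm_n)$ \cite[Section 7.3]{Fulton}.

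\subsection{Hessenberg varieties and incomparability graphs}

A \textbf{Hessenberg function} is a weakly increasing map $h:[n]\to[n]$ with $h(a)\geq a$ for all $a$. For a diagonal matrix $\mathsf{S}$ with distinct eigenvalues, $\Hess(\mathsf{S},h)$ is the variety of full flags $V_\bullet$ in $\C^n$ such that $\mathsf{S}V_a\subseteq V_{h(a)}$ for all $a$. The \textbf{incomparability graph} $\Gamma_h$ has vertex set $[n]$ and an edge $\{a<b\}$ whenever $b\leq h(a)$. A set of vertices is \textbf{independent} if it contains no edge.

For $A=\{a_1<\cdots<a_r\}\subseteq[n]$, the rule $j\mapsto|\{a\in A: a\leq h(a_j)\}|$ defines a Hessenberg function $h[A]$ on $[r]$. Its graph is the subgraph of $\Gamma_h$ induced on $A$, with $a_j$ renamed $j$. For any $T\subseteq[n]$ we put
\[
h_T:=h\big[[n]\setminus T\big]
\quad\text{and}\quad
d(T):=\big|\{\text{edges }\{a<b\}\text{ of }\Gamma_h : a\notin T,\ b\in T\}\big| .
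\]
We write $c^T_{\mu,j}$ for the coefficients~\eqref{eq:decomp} of $h_T$, with $c^T_{\mu,j}=0$ for $j<0$. Finally, for $w\in\Symm_n$ let $\inv_h(w)$ be the number of edges $\{a<b\}$ with $w(a)>w(b)$, and set
\[
P_h(q):=\sum_{w\in\Symm_n}q^{\inv_h(w)} .
\]

\subsection{The dot action}

Let $R=\C[t_1,\ldots,t_n]$ and $\fm=(t_1,\ldots,t_n)$, and let $\Symm_n$ act on $R$ by $\sigma t_i=t_{\sigma(i)}$. We halve all cohomological degrees. Thus each $t_i$ has degree $1$, and $H(h):=H^*(\Hess(\mathsf{S},h))$ has $H^{2i}$ as its part of degree $i$. Part (1) below is due to De Mari, Procesi and Shayman \cite{DPS}. Part (2) is the theorem of Goresky, Kottwitz and MacPherson \cite{GKM} as applied by Tymoczko \cite{Tym08}; see also \cite[Section 2]{AMS}.

\begin{fact}\label{fact:GKM}
Let $h:[n]\to[n]$ be a Hessenberg function.
\begin{enumerate}
\item The odd cohomology of $\Hess(\mathsf{S},h)$ vanishes, and $H(h)$ has Hilbert series $P_h(q)$.
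\item The equivariant cohomology of $\Hess(\mathsf{S},h)$ for the diagonal torus is the graded $R$-module of functions $F:\Symm_n\to R$ such that $t_{w(a)}-t_{w(b)}$ divides $F(w)-F(ws_{ab})$ for all $w\in\Symm_n$ and all edges $\{a,b\}$ of $\Gamma_h$. This module is free, and its reduction modulo $\fm$ is $H(h)$.
\end{enumerate}
\end{fact}

The \textbf{dot action} on $H(h)$ is by definition the one induced by $(\sigma F)(w)=\sigma\big(F(\sigma^{-1}w)\big)$.

It is convenient to rename the variables separately at each $w$, writing $x_a$ for $t_{w(a)}$. These coordinates are familiar from \cite{GP} and from the twin manifolds of \cite{AB,MS}. That is, we replace $F$ by the function $f:\Symm_n\to\C[x_1,\ldots,x_n]$ with $F(w)=f(w)(t_{w(1)},\ldots,t_{w(n)})$. The substitutions made at $w$ and at $ws_{ab}$ agree modulo $t_{w(a)}-t_{w(b)}$. Hence the equivariant cohomology becomes the space $\cE_h$ of functions $f$ satisfying
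\begin{equation}\label{eq:congruence}
f(w)\equiv f(ws_{ab})\pmod{x_a-x_b}\qquad\text{for all $w$ and all edges $\{a,b\}$ of $\Gamma_h$},
\end{equation}
with the actions
\begin{equation}\label{eq:actions}
(\sigma f)(w)=f(\sigma^{-1}w),\qquad (t_if)(w)=x_{w^{-1}(i)}\,f(w).
\end{equation}
By Fact~\ref{fact:GKM}, $\cE_h$ is a free $R$-module with Hilbert series $P_h(q)/(1-q)^n$, and $H(h)=\cE_h/\fm\cE_h$. We allow $n=0$, in which case $\cE_h=H(h)=\C$ and $P_h=1$.

\section{Abelian Hessenberg functions and sink sets}\label{sec:sinks}

We recall the remaining definitions from \cite{HP}. The \textbf{ideal} of $h$ is the set of negative roots $I_h=\{t_b-t_a : b>h(a)\}$. One calls $I_h$, and also $h$, \textbf{abelian} if no sum of two elements of $I_h$ is a root. Such a sum must have the form $(t_c-t_b)+(t_b-t_a)$ with $c>h(b)$ and $b>h(a)$, and these inequalities say exactly that $\{a<b<c\}$ is independent. Therefore
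\begin{equation}\label{eq:abelian}
h\text{ is abelian}\iff\Gamma_h\text{ has no independent set with more than two vertices}.
\end{equation}

For an acyclic orientation $\omega$ of $\Gamma_h$, let $\sk(\omega)$ be its set of sinks, and let $\asc(\omega)$ be its number of \textbf{ascents}, that is, of edges directed toward their larger endpoint. The set $\SK_m(\Gamma_h)$ of \textbf{sink sets} of size $m$ consists of the $m$-element sets of the form $\sk(\omega)$. The \textbf{degree} $\deg(T)$ of a sink set $T$ is the least value of $\asc(\omega)$ with $\sk(\omega)=T$. The next observation is contained in \cite[Section 4]{HP}; we include its proof.

\begin{lemma}\label{lemma:sinks}
Suppose $\Gamma_h$ has no independent set with more than $m$ vertices. Then $\SK_m(\Gamma_h)$ is the set of independent sets $T$ of size $m$, and $\deg(T)=d(T)$ for each of them.
\end{lemma}

\begin{proof}
If $\sk(\omega)=T$, then $T$ is independent and every edge counted by $d(T)$ is an ascent of $\omega$. Conversely, let $T$ be independent of size $m$. Direct the edges meeting $T$ toward $T$, and all other edges toward their smaller endpoint. This orientation is acyclic and has exactly $d(T)$ ascents. Its sinks form an independent set containing $T$, which must equal $T$.
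\end{proof}

\section{The inductive formula for the coefficients}\label{sec:formula}

We prove Theorem~\ref{theorem:main} in the more general form first established in \cite{HP2}. For a partition $\mu$ with at most $m$ parts, write $\mu+1^m=(\mu_1+1,\ldots,\mu_m+1)$.

\begin{theorem}\label{theorem:induction}
Let $h:[n]\to[n]$ be a Hessenberg function and let $1\leq m\leq n$. Suppose $\Gamma_h$ has no independent set with more than $m$ vertices. Then for every $i\geq0$:
\begin{enumerate}
\item $c_{\lambda,i}=0$ whenever $\parts(\lambda)>m$, and
\item for every $\mu\vdash(n-m)$ with at most $m$ parts,
\[
c_{\mu+1^m,\,i}=\sum_{T\in\SK_m(\Gamma_h)}c^T_{\mu,\,i-\deg(T)} .
\]
\end{enumerate}
\end{theorem}

\begin{example}
Let $h=(2,3,4,4)$, so that $\Gamma_h$ is a path on four vertices, and take $m=2$. The sink sets $\{1,3\}$ and $\{2,4\}$ have degrees $1$ and $2$. For both, $h_T=(1,2)$ and $H(h_T)$ is $M^{(1,1)}$ in degree $0$. The remaining sink set $\{1,4\}$ has degree $1$. For it, $h_T=(2,2)$ and $H(h_T)$ is $M^{(2)}$ in each of the degrees $0$ and $1$. Since $P_h=1+11q+11q^2+q^3$, the theorem gives $H^0=H^6=M^{(4)}$ and $H^2=H^4=M^{(4)}+M^{(3,1)}+M^{(2,2)}$.
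\end{example}

The proof uses one lemma and two propositions. For $1\leq k\leq n$, let $\Symm_k\times\Symm_{n-k}\subseteq\Symm_n$ be the subgroup whose factors permute $[k]$ and $[n]\setminus[k]$.

\begin{definition}
For a representation $V$ of $\Symm_n$, let
\[
D_kV:=\{v\in V : \sigma v=\sgn(\sigma)v\text{ for all }\sigma\in\Symm_k\},
\]
regarded as a representation of $\Symm_{n-k}$. This defines an additive map $D_k:\Rep(\Symm_n)\to\Rep(\Symm_{n-k})$.
\end{definition}

\begin{lemma}\label{lemma:tabloid}
The representation $D_kM^\lambda$ is a direct sum of tabloid representations, one for each set of $k$ rows of $\lambda$, whose shape is obtained by shortening each of these rows by one. In particular,
\[
D_kM^\lambda=0\ \text{ if }\parts(\lambda)<k,\qquad\text{and}\qquad D_kM^{\mu+1^k}\cong M^\mu .
\]
\end{lemma}

\begin{proof}
The space $D_kM^\lambda$ is the image of the operator $\sum_{\sigma\in\Symm_k}\sgn(\sigma)\sigma$, which kills every tabloid having two of $1,\ldots,k$ in the same row. On the other tabloids $\Symm_k$ acts freely, and each orbit has exactly one member in which $1,\ldots,k$ occur in this order from top to bottom. The images of these members form a basis of $D_kM^\lambda$ that is permuted by $\Symm_{n-k}$. Now group them according to the rows containing $1,\ldots,k$, and erase these entries.
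\end{proof}

The two propositions hold for every Hessenberg function $h:[n]\to[n]$, and are proved in Section~\ref{sec:proofs}. We write $q^dV$ for a graded space $V$ with its degrees raised by $d$.

\begin{proposition}\label{prop:sign}
If $\Gamma_h$ has an edge, then the sign representation of $\Symm_n$ does not occur in $H(h)$. Otherwise it occurs exactly once, in degree $0$.
\end{proposition}

\begin{proposition}\label{prop:restriction}
For $1\leq k\leq n$ there is an isomorphism of graded $\Symm_k\times\Symm_{n-k}$-representations
\[
H(h)\cong\bigoplus_{T\subseteq[n],\ |T|=k}q^{d(T)}\,H(h[T])\otimes H(h_T).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theorem:induction}]
In Proposition~\ref{prop:restriction}, take the subspaces on which $\Symm_k$ acts by the sign character. Proposition~\ref{prop:sign}, applied to each $h[T]$, gives
\begin{equation}\label{eq:deletion}
D_kH(h)\cong\bigoplus_{\substack{T\text{ independent}\\ |T|=k}}q^{d(T)}H(h_T)\qquad(1\leq k\leq n).
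\end{equation}
Fix $i$, and let $k$ be the least integer with $k\geq m$ such that $c_{\lambda,i}=0$ whenever $\parts(\lambda)>k$. Then $k\leq n$, and by Lemma~\ref{lemma:tabloid} the degree $i$ part of~\eqref{eq:deletion} reads
\[
\sum_{\substack{\mu\vdash(n-k)\\ \parts(\mu)\leq k}}c_{\mu+1^k,\,i}\,M^\mu
=\sum_{\substack{T\text{ independent}\\ |T|=k}}\ \sum_{\mu\vdash(n-k)}c^T_{\mu,\,i-d(T)}\,M^\mu .
\]
If $k>m$, the right side is an empty sum. Then $c_{\lambda,i}=0$ for all $\lambda$ with exactly $k$ parts as well, contrary to the choice of $k$. So $k=m$, which is (1). Comparing the coefficients of $M^\mu$ and using Lemma~\ref{lemma:sinks} gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By~\eqref{eq:abelian}, Theorem~\ref{theorem:induction} applies with $m=2$. Part (1) leaves only the partitions $(n)$ and $(\mu_1+1,\mu_2+1)$ in~\eqref{eq:decomp}, and substituting part (2) yields~\eqref{eq:main}.
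\end{proof}

\section{Proofs of Propositions~\ref{prop:sign} and~\ref{prop:restriction}, and positivity in the abelian case}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:sign}}

If $\Gamma_h$ has no edges, then $P_h=n!$, so $H(h)$ is the degree $0$ part of $\cE_h$. This is the space of all functions $\Symm_n\to\C$, that is, the regular representation, which contains the sign representation once.

Now let $\{a,b\}$ be an edge. By averaging, a class in $H(h)$ on which $\Symm_n$ acts by the sign character lifts to some $f\in\cE_h$ with the same property. We must show that $f\in\fm\cE_h$. By~\eqref{eq:actions} we have $f(w)=\sgn(w)\,p$ for a single polynomial $p$, and then~\eqref{eq:congruence} says that $x_c-x_e$ divides $p$ for every edge $\{c,e\}$. Thus $p=(x_a-x_b)\,r$, where $r$ is divisible by $x_c-x_e$ for every edge $\{c,e\}\neq\{a,b\}$.

For $w\in\Symm_n$, let $g_w$ be the function equal to $r$ at $w$ and at $ws_{ab}$, and to $0$ elsewhere. It satisfies~\eqref{eq:congruence} for $\{a,b\}$ because it is invariant under right multiplication by $s_{ab}$, and for the other edges by the divisibility of $r$. So $g_w\in\cE_h$. By~\eqref{eq:actions}, $t_{w(a)}-t_{w(b)}$ multiplies the value at $w$ by $x_a-x_b$ and the value at $ws_{ab}$ by $x_b-x_a$. The pairs $\{w,ws_{ab}\}$ with $w$ even partition $\Symm_n$, and therefore
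\begin{equation}\label{eq:sign identity}
f=\sum_{w\text{ even}}\big(t_{w(a)}-t_{w(b)}\big)\,g_w .
\end{equation}
The right side lies in $\fm\cE_h$, as required. \qed

\subsection{Proof of Proposition~\ref{prop:restriction}}

Put $W=\Symm_k\times\Symm_{n-k}$. The cosets $Ww$ in $\Symm_n$ are the sets $C_T=\{w: w(T)=[k]\}$ with $|T|=k$. We first describe the congruences within one coset, then filter $\cE_h$ by cosets, and finally count dimensions.

\smallskip
\noindent\emph{Step 1: one coset.}
Let $\cN_T$ be the space of functions $C_T\to\C[x_1,\ldots,x_n]$ that satisfy~\eqref{eq:congruence} for the edges contained in $T$ and the edges disjoint from $T$. Both $W$ and $R$ act on it by~\eqref{eq:actions}. An element $w\in C_T$ is a pair of bijections $u:T\to[k]$ and $v:[n]\setminus T\to[n]\setminus[k]$, which we view as elements of $\Symm_k$ and $\Symm_{n-k}$ by relabeling in increasing order. The space of all functions $C_T\to\C[x_1,\ldots,x_n]$ is then $U\otimes V$, where $U$ consists of the functions $\Symm_k\to\C[x_a:a\in T]$ and $V$ of the functions $\Symm_{n-k}\to\C[x_a:a\notin T]$. The edges contained in $T$ impose linear conditions on the first factor alone, and they cut out $\cE_{h[T]}\otimes V$. Likewise the edges disjoint from $T$ cut out $U\otimes\cE_{h_T}$. Intersecting, we get
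\[
\cN_T=\cE_{h[T]}\otimes\cE_{h_T},
\]
with $\Symm_k$ and $t_1,\ldots,t_k$ acting on the first factor, and $\Symm_{n-k}$ and $t_{k+1},\ldots,t_n$ on the second. Hence $\cN_T$ is a free $R$-module with Hilbert series $P_{h[T]}P_{h_T}/(1-q)^n$, and $\cN_T/\fm\cN_T=H(h[T])\otimes H(h_T)$.

\smallskip
\noindent\emph{Step 2: the filtration.}
List the $k$-element subsets of $[n]$ as $T_1,\ldots,T_N$ so that the sums of their elements weakly increase. Let $\cF_j$ be the set of $f\in\cE_h$ vanishing on $C_{T_1}\cup\cdots\cup C_{T_{j-1}}$. Then
\[
\cE_h=\cF_1\supseteq\cF_2\supseteq\cdots\supseteq\cF_{N+1}=0
\]
is a chain of graded $W$-stable $R$-submodules. Fix $j$, write $T=T_j$, and let $\theta$ be the product of $x_a-x_b$ over the $d(T)$ edges $\{a<b\}$ with $a\notin T$ and $b\in T$.

Let $f\in\cF_j$ and $w\in C_T$. For each of these edges, $ws_{ab}$ lies in the coset indexed by $(T\setminus\{b\})\cup\{a\}$, a set with smaller sum than $T$. So $f(ws_{ab})=0$, and $x_a-x_b$ divides $f(w)$ by~\eqref{eq:congruence}. These linear forms are pairwise coprime, so $\theta$ divides $f(w)$. Moreover, $\theta$ is coprime to $x_c-x_e$ whenever $\{c,e\}$ is contained in $T$ or disjoint from $T$, so division by $\theta$ preserves the congruences defining $\cN_T$. Thus $f\mapsto\theta^{-1}f|_{C_T}$ maps $\cF_j$ to $\cN_T$ with kernel $\cF_{j+1}$. It induces an $R$-linear, $W$-equivariant, degree-preserving injection
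\begin{equation}\label{eq:injection}
\cF_j/\cF_{j+1}\hookrightarrow q^{d(T_j)}\cN_{T_j}.
\end{equation}

\smallskip
\noindent\emph{Step 3: the count.}
Let $w=(u,v)\in C_T$. An edge $\{a<b\}$ with exactly one endpoint in $T$ has $w(a)>w(b)$ if and only if that endpoint is $b$. Hence $\inv_h(w)=d(T)+\inv_{h[T]}(u)+\inv_{h_T}(v)$, and summing over all $w$ gives
\[
P_h=\sum_{|T|=k}q^{d(T)}P_{h[T]}P_{h_T}.
\]
After division by $(1-q)^n$, this says that in each degree the sources of the maps~\eqref{eq:injection} have the same finite total dimension as their targets. So all these maps are bijective, and we have exact sequences
\[
0\to\cF_{j+1}\to\cF_j\to q^{d(T_j)}\cN_{T_j}\to0 .
\]
They split over $R$ because $\cN_{T_j}$ is free, and so they stay exact modulo $\fm$. Since representations of $W$ are completely reducible, we conclude that
\[
H(h)=\cF_1/\fm\cF_1\cong\bigoplus_{|T|=k}q^{d(T)}\,\cN_T/\fm\cN_T=\bigoplus_{|T|=k}q^{d(T)}\,H(h[T])\otimes H(h_T).
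\]
This proves the proposition, and completes the proofs of Theorems~\ref{theorem:induction} and~\ref{theorem:main}. \qed

\subsection{Positivity in the abelian case}

To deduce positivity from Theorem~\ref{theorem:main}, one must also know that $c_{(n),i}\geq0$. In \cite{HP} this comes from the sink theorem of Stanley \cite{Stanley} and Shareshian--Wachs \cite[Theorem 5.3]{SW}, transferred to cohomology by \cite{BC}. It can instead be read off from~\eqref{eq:deletion}. Write $c_\lambda(q)=\sum_ic_{\lambda,i}q^i$, and define $c^T_\mu(q)$ in the same way.

\begin{lemma}\label{lemma:sink theorem}
For every Hessenberg function $h:[n]\to[n]$,
\[
\sum_{\lambda\vdash n}c_\lambda(q)\,y^{\parts(\lambda)}=\sum_{\omega}q^{\asc(\omega)}y^{|\sk(\omega)|},
\]
where $\omega$ runs over the acyclic orientations of $\Gamma_h$.
\end{lemma}

\begin{proof}
We use induction on $n$. Both sides equal $1$ for $n=0$, so let $n\geq1$ and $1\leq k\leq n$. Every tabloid representation has a one-dimensional space of invariants. Taking $\Symm_{n-k}$-invariants in~\eqref{eq:deletion} and using Lemma~\ref{lemma:tabloid}, we therefore get
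\[
\sum_{\lambda\vdash n}\binom{\parts(\lambda)}{k}c_\lambda(q)
=\sum_{\substack{T\text{ independent}\\|T|=k}}q^{d(T)}\sum_{\mu\vdash(n-k)}c^T_\mu(q).
\]
By the inductive hypothesis at $y=1$, the inner sum counts the acyclic orientations of $\Gamma_{h_T}$ by ascents. Directing the edges that meet $T$ toward $T$ identifies these with the acyclic orientations $\omega$ of $\Gamma_h$ with $T\subseteq\sk(\omega)$, and adds $d(T)$ ascents. So the right side equals $\sum_\omega\binom{|\sk(\omega)|}{k}q^{\asc(\omega)}$. Thus the two polynomials in the lemma, expanded in powers of $y-1$, agree except possibly in the constant term. Both vanish at $y=0$, so they are equal.
\end{proof}

\begin{corollary}[Harada--Precup]
If $h$ is abelian, then $c_{\lambda,i}\geq0$ for all $\lambda$ and $i$.
\end{corollary}

\begin{proof}
This is clear for $n\leq1$. For $n\geq2$, the coefficient of $y$ in Lemma~\ref{lemma:sink theorem} shows that $c_{(n),i}\geq0$. By Theorem~\ref{theorem:induction} with $m=2$, every other coefficient is zero or a sum of coefficients of the functions $h_T$. These functions are abelian by~\eqref{eq:abelian}, so induction on $n$ applies.
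\end{proof}

\begin{remark}
As one expects from \cite{GP}, formula~\eqref{eq:deletion} also implies the Shareshian--Wachs conjecture itself. Let $\alpha=(\alpha_1,\ldots,\alpha_r)$ be a sequence of positive integers with sum $n$, and consider the proper colorings $\kappa$ of $\Gamma_h$ that use each color $j$ exactly $\alpha_j$ times. Let $\asc(\kappa)$ be the number of edges $\{a<b\}$ with $\kappa(a)<\kappa(b)$. The vertices of color $r$ form an independent set $T$, which meets exactly $d(T)$ of these edges. By~\eqref{eq:deletion} and induction on $r$, the Hilbert series of $D_{\alpha_1}\cdots D_{\alpha_r}H(h)$ is therefore $\sum_\kappa q^{\asc(\kappa)}$. The former is the coefficient of the monomial with exponent $\alpha$ in the graded Frobenius characteristic of $H(h)\otimes\sgn$, and the latter is its coefficient in the chromatic quasisymmetric function. So the theorem that the earlier proofs take as their starting point is here a by-product.
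\end{remark}

\end{document}
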